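# A Lepton-Universal Contribution to $b\to s\ell\ell$ from Small $R$-Parity Violating Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earl and Grégoire found that the interaction $\lambda' LQD^c$ could explain the $b\to s\ell\ell$ anomalies of 2018, but only with large couplings and a Landau pole below about 70 TeV. Present data call for a lepton-universal shift in $C_9$. We show that a tau-slepton doublet near 120 GeV generates $C_9\simeq-0.6$ with all $|\lambda'|\le0.135$ and no Landau pole below the Planck scale. This shift is within $2\sigma$ of the latest LHCb determination and leaves $R_{K^{(*)}}$ at their Standard Model values. We resum the leading QCD logarithms of the sneutrino penguin, which increases it by a third and ties it to the photon dipole through $C_7\simeq0.07\,C_9$. We examine meson mixing, rare decays, top decays and LHC searches. We also show that the usual restriction to a single right-handed flavour is unstable under renormalization, at a level that matters for $B_s$ mixing.

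## 1 Introduction

Measurements of $b\to s\ell\ell$ decays still disagree with Standard Model predictions, but the pattern has changed since 2018. The ratios $R_K$ and $R_{K^*}$ now agree with lepton universality [1]. The remaining deviations, in angular distributions and branching ratios, are described by a shift in the coefficient of $(\bar s\gamma_\alpha P_Lb)(\bar\ell\gamma^\alpha\ell)$. From $B^0\to K^{*0}\mu^+\mu^-$, LHCb obtains [2]

$$C_9=-0.93^{+0.18}_{-0.16}\ \ (\text{flavio}),\qquad C_9=-0.94\pm0.22\ \ (\text{EOS}).\tag{1.1}$$

Throughout, Wilson coefficients denote new physics contributions. Given $R_{K^{(*)}}$, the shift must be common to electrons and muons. It may be hadronic in origin [3], but here we assume that it is not.

Supersymmetry with the $R$-parity violating (RPV) term $\lambda'LQD^c$ has often been applied to these decays. Earl and Grégoire [4], building on Ref. [5], used wino box diagrams to reach the edge of the $2\sigma$ region of the time. Their couplings were of order one and led to a Landau pole below about 70 TeV. Hu and Huang [6] used light sneutrinos in the same boxes and corrected the sign of the photonic penguin. These solutions affect only muons and are now excluded by $R_{K^{(*)}}$.

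The closest work to ours concerns the photonic penguin. Hu, Yang and Zheng [7] observed that its sneutrino part is universal and logarithmically enhanced, and combined it with a muon-specific term. Zheng and Zhang [8] did the same in an inverse seesaw extension, for a fit whose universal part was near $-0.3$. Bardhan, Ghosh and Sachdeva [9] found that $B_s$ mixing limits the universal part to $|C_9|\le0.12$ for a 1 TeV sneutrino. Ref. [10] applied sneutrino loops to nonleptonic decays. We know of no RPV model that reaches the range (1.1) with a purely universal shift.

We construct such a model from three observations.

1. At fixed $B_s$ mixing, the penguin grows roughly as the inverse sneutrino mass. A slepton doublet decaying to quarks can be much lighter than 1 TeV.
2. The large logarithm must be resummed, and resummation enhances it. The analogous calculation for charm loops is in Ref. [11], and Ref. [12] used charm loops with a light second Higgs doublet.
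3. A small coupling to the first generation lets $K$ and $D$ mixing be satisfied together.

Section 2 derives the Wilson coefficients, and section 3 treats the constraints and the running of the couplings. Section 4 gives an explicit point and states what has not been established. Section 5 concludes.

## 2 Setup and calculations

We write the effective Hamiltonian as

$$\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\Big[C_PO_P+\sum_{i=3}^8C_iO_i+\frac{\alpha}{4\pi}C_9\sum_\ell(\bar s\gamma_\alpha P_Lb)(\bar\ell\gamma^\alpha\ell)\Big]+\text{h.c.}\tag{2.1}$$

The operators $O_3,\dots,O_6$ are the QCD penguins of Ref. [13], normalized with chiral projectors. The coefficients $C_7$ and $C_8$ are the scheme-independent effective coefficients of the photon and gluon dipoles. With colour indices $a,b$, the remaining operator is

$$O_P=(\bar s_a\gamma_\alpha P_Lb_b)(\bar b_b\gamma^\alpha P_Rb_a).\tag{2.2}$$

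Only $L_3$ is given RPV couplings, and we abbreviate $\lambda_{jk}\equiv\lambda'_{3jk}$. In the quark mass basis its scalar components couple as

$$\mathcal L\supset-\lambda_{jk}\,\tilde\nu\,\bar d_kP_Ld_j+\tilde\lambda_{jk}\,\tilde\tau_L\,\bar d_kP_Lu_j+\text{h.c.},\qquad\tilde\lambda_{jk}=\lambda_{lk}V_{jl}^*.\tag{2.3}$$

The sneutrino has mass $m$, and $m_{\tilde\tau}^2=m^2+m_W^2|\cos2\beta|$ at tree level. All other superpartners and the heavy Higgs bosons have masses $M_S=10$ TeV, with flavour-blind soft terms for the squarks. We assume that the sneutrino has no vacuum expectation value and that its CP-even and CP-odd parts are degenerate. The couplings are defined at $\mu=m$. Those with $k=1,2$ are tiny and matter only in section 3.2.

Sneutrino exchange and a Fierz rearrangement give

$$\mathcal L_{\rm eff}=\frac{\lambda_{33}\lambda_{23}^*}{m^2}(\bar sP_Rb)(\bar bP_Lb)=-\frac{\lambda_{33}\lambda_{23}^*}{2m^2}\,O_P ,$$

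so that

$$c\equiv C_P(m)=-\frac{\lambda_{33}\lambda_{23}^*}{4\sqrt2\,G_FV_{tb}V_{ts}^*\,m^2}.\tag{2.4}$$

In this notation the known one-loop results [6, 7, 10] are

$$C_9=-\frac29\Big(\log\frac{m^2}{m_b^2}-\frac43\Big)c,\qquad C_7=-\frac c{18},\qquad C_8=\frac c6.\tag{2.5}$$

The $Z$ penguin is suppressed by $m_b^2/m_Z^2$, so $C_{10}$ is essentially unchanged. Since $V_{ts}\simeq-0.041$, a positive product $\lambda_{33}\lambda_{23}$ gives negative $C_9$.

Equation (2.5) omits terms of order $\alpha_s^n\log^{n+1}(m^2/m_b^2)$ in $C_9$. To sum them we need the anomalous dimensions of $O_P$, which is the $q=b$ term in the flavour sum defining $O_6$. For $n_f$ flavours, the $O_6$ row of the leading-order matrix is [13, 14]

$$\gamma_{6j}=-16\,\delta_{6j}+n_f\big(-\tfrac29,\tfrac23,-\tfrac29,\tfrac23\big)_j\quad(j=3,\dots,6),$$

$$\gamma_{67}=-\frac{16}{81}n_f+\frac83\sum_q\frac{Q_q}{Q_d},\qquad\gamma_{68}=-4-\frac{119}{27}n_f.\tag{2.6}$$

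These entries separate by flavour as follows.

- The entry $-16$ comes from gluon exchange between the four legs and rescales each flavour term separately.
- Terms containing $n_f$ or the charge sum come from closed quark loops, with one unit per flavour.
- The entry $-4$ comes from contracting a field of the left-handed current with one of the right-handed current. This requires $q=b$ or $s$ and a mass insertion. For $m_s=0$ it belongs entirely to $q=b$.

The $O_P$ row is therefore (2.6) evaluated with the single flavour $b$. The general evolution of such operators is treated in Ref. [15]. Adding the standard five-flavour rows [13], in the order $(P,3,4,5,6,7,8)$,

$$\gamma=\begin{pmatrix}
-16&-\frac29&\frac23&-\frac29&\frac23&\frac{200}{81}&-\frac{227}{27}\\[2pt]
0&-\frac{22}9&\frac{22}3&-\frac49&\frac43&-\frac{464}{81}&\frac{545}{27}\\[2pt]
0&\frac{44}9&\frac43&-\frac{10}9&\frac{10}3&\frac{136}{81}&\frac{512}{27}\\[2pt]
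0&0&0&2&-6&\frac{32}9&-\frac{59}3\\[2pt]
0&-\frac{10}9&\frac{10}3&-\frac{10}9&-\frac{38}3&-\frac{296}{81}&-\frac{703}{27}\\[2pt]
0&0&0&0&0&\frac{32}3&0\\[2pt]
0&0&0&0&0&-\frac{32}9&\frac{28}3
\end{pmatrix}.\tag{2.7}$$

Five flavours suffice because $m<m_t$. In the variable $z=\frac3{46}\log[\alpha_s(\mu)/\alpha_s(m)]$, the evolution equation is

$$\frac{d\vec C}{dz}=-\gamma^T\vec C,\qquad\vec C(0)=c\,\big(1,0,0,0,0,-\tfrac1{18},\tfrac16\big).\tag{2.8}$$

It gives $C_P=c\,e^{16z}$. The other components follow from the Taylor series, whose coefficients $(-\gamma^T)^n\vec C(0)$ are listed in table 1.

**Table 1.** Derivatives $d^nC_i/dz^n$ at $z=0$, in units of $c$.

| $n$ | $C_3$ | $C_4$ | $C_5$ | $C_6$ | $C_7$ | $C_8$ |
|---|---|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 0 | −0.0556 | 0.1667 |
| 1 | 0.2222 | −0.6667 | 0.2222 | −0.6667 | −1.284 | 6.852 |
| 2 | 6.617 | −9.185 | 1.728 | −15.85 | −2.283 | 65.74 |
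| 3 | 100.4 | −154.1 | 28.55 | −339.3 | −384.8 | 1201 |
| 4 | 1532 | −2130 | 349.5 | −6477 | −2248 | 15855 |
| 5 | 21526 | −30494 | 4982 | −118580 | −94022 | 250707 |

The absolute row sums of $\gamma$ are below 48, and the $n=5$ vector, including $C_P$, has $\ell^1$ norm below $1.6\times10^6|c|$. For $z\le0.0405$, the omitted terms therefore sum to less than $7\times10^{-4}|c|$.

The mixing into the semileptonic operator is

$$\frac{dC_9}{d\log\mu}=\frac49\,W,\qquad W=C_P-C_3+5C_4-3C_5-C_6.\tag{2.9}$$

The penguin terms are those of Ref. [16]. The coefficient of $C_6$ is $-\frac43\sum_qQ_q$, and keeping only $q=b$ gives that of $C_P$. We take $C_9(m)=8c/27$, so that (2.5) is recovered as $\alpha_s\to0$. With one-loop running, $d\log\mu=-[4\pi/\alpha_s(m)]\,e^{-46z/3}dz$, and hence

$$C_9(m_b)=\frac{8c}{27}-\frac{16\pi}{9\alpha_s(m)}\int_0^{z_b}dz\,e^{-46z/3}\,W(z).\tag{2.10}$$

From table 1, the integrand is

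$$e^{-46z/3}W=c\,\big(1-2.889z+33.80z^2-199.8z^3+971z^4+\dots\big).$$

Table 2 gives the results for $\alpha_s(m_Z)=0.118$ and $m_b=4.8$ GeV, which correspond to $1/\alpha_s(m_b)=4.882$.

**Table 2.** Coefficients at $\mu=m_b$.

| $m$ [GeV] | $1/\alpha_s(m)$ | $z_b$ | $C_9/c$ from (2.5) | $C_9/c$ resummed | $C_7/c$ | $C_8/c$ |
|---|---|---|---|---|---|---|
| 100 | 8.587 | 0.0368 | −1.05 | −1.40 | −0.108 | 0.47 |
| 120 | 8.810 | 0.0385 | −1.13 | −1.52 | −0.111 | 0.49 |
| 150 | 9.082 | 0.0405 | −1.23 | −1.67 | −0.114 | 0.51 |

Resummation increases $|C_9|$ by about a third. It also makes $|C_7|$ twice its value in (2.5), whereas a dipole evolving alone would decrease. Over this mass range,

$$C_7=(0.068\text{–}0.077)\,C_9,\tag{2.11}$$

independently of the couplings.

To estimate higher orders at $m=120$ GeV, we vary two choices. Evaluating the constant $8c/27$ with $C_P(m_b)$ lowers $|C_9|$ by 17%. Taking $m_b=4.2$ GeV raises it by 7%.

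## 3 Constraints

### 3.1 $\tau$ decays

The couplings $\lambda'_{3jk}$ conserve electron number and muon number separately. The decays $\tau\to\mu\mu\mu$, $\tau\to\mu\gamma$ and $\tau\to\mu+\text{meson}$, which restrict the model of Ref. [4], are therefore absent. Electrons and muons enter $b\to s\ell\ell$ only through gauge interactions, so lepton universality is preserved.

### 3.2 $B$ mesons

Define $Q_1=(\bar s\gamma_\alpha P_Lb)^2$ and $Q_4=(\bar sP_Lb)(\bar sP_Rb)$. The sneutrino box [4] and tree-level exchange give

$$\mathcal L_{\Delta B=2}=-\frac{(\lambda_{33}\lambda_{23}^*)^2}{128\pi^2m^2}\,Q_1+\frac{\lambda_{32}\lambda_{23}^*}{m^2}\,Q_4.\tag{3.1}$$

The Standard Model coefficient of $Q_1$ is $-G_F^2m_W^2(V_{tb}V_{ts}^*)^2S_0/4\pi^2$, with $S_0=2.30$. Using (2.4), the full amplitude divided by the Standard Model one is

$$C_{B_s}e^{2i\phi_{B_s}}=1+R\Big(1-\frac{\lambda_{32}}{\lambda_{32}^0}\Big),\qquad R=\frac{c^2m^2}{S_0\,m_W^2},\qquad\lambda_{32}^0=\frac{\lambda_{33}^2\lambda_{23}^*}{128\pi^2\rho}.\tag{3.2}$$

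Here $\rho=\langle Q_4\rangle/\langle Q_1\rangle$ at $\mu=m$. The bag parameters $B_1=0.813$ and $B_4=1.033$ [17] give $\rho=1.69$ at 4.16 GeV. Running multiplies this by $[\alpha_s(4.16\text{ GeV})/\alpha_s(m)]^{30/23}$, so $\rho\simeq3.8$ at 120 GeV.

Refs. [4, 7, 9] set $\lambda_{32}=0$ and keep only the box. In that approximation,

$$|C_9|=\Big|\frac{C_9}{c}\Big|\,\frac{m_W}{m}\sqrt{S_0|R|}.\tag{3.3}$$

The bound $C_{B_s}<1.252$ used in Ref. [4] then allows $|C_9|\le0.77$ at $m=120$ GeV. The factor $1/m$ explains why the limit found at 1 TeV [9] is so much smaller.

The condition $\lambda_{32}=0$ can, however, hold only at one scale. The down Yukawa matrix obeys

$$16\pi^2\frac{dY_d}{d\log\mu}\supset-\frac32Y_uY_u^\dagger Y_d .$$

This term changes $(Y_d^\dagger Y_d)_{23}$ at the rate $-3y_sy_by_t^2V_{ts}^*V_{tb}/16\pi^2$. Dividing by $y_b^2$ gives the rate at which the mass eigenstates $s_R$ and $b_R$ rotate into each other. The top Yukawa acts on $\lambda_{jk}$ only through the doublet index $j$, so it cannot undo this rotation. It therefore contributes

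$$\Big|\frac{d\lambda_{32}}{d\log\mu}\Big|_{\rm top}=\frac{3y_t^2|V_{ts}|}{16\pi^2}\frac{m_s}{m_b}|\lambda_{33}|\simeq1.3\times10^{-5}\,|\lambda_{33}|.\tag{3.4}$$

For the couplings of section 4, a single e-fold of running generates about $4\lambda_{32}^0$.

Thus $\lambda_{32}$ is a necessary parameter of the theory, and $B_s$ mixing should be read as fixing its value. Loop terms of order $m_s/m_b$ or $m_b^2/m^2$ shift the required value. They cannot remove the solution, because the amplitude is linear in $\lambda_{32}$ with nonzero slope. The same applies to $B_d$ mixing, with $\lambda_{23},\lambda_{32}$ replaced by $\lambda_{13},\lambda_{31}$. Cancellations between different RPV contributions to mixing were studied earlier in Refs. [10, 18].

Next consider $B\to X_s\gamma$. The measured branching ratio is $(3.49\pm0.19)\times10^{-4}$ [19]. We use the prediction of Ref. [20],

$$10^4\,\text{Br}=3.40\pm0.17-8.25\,\hat C_7-2.10\,\hat C_8,\tag{3.5}$$

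where hats denote coefficients at 160 GeV. At leading order, such coefficients would give

$$C_7(m_b)=0.645\,\hat C_7+0.097\,\hat C_8,\qquad C_8(m_b)=0.682\,\hat C_8 .$$

We translate table 2 into (3.5) in two ways, which differ by higher-order terms. Matching both $C_7$ and $C_8$ at $m=120$ GeV shifts $10^4\,\text{Br}$ by $0.79c$. Matching only $C_7$, with $\hat C_8=0$, shifts it by $1.41c$. The $2\sigma$ allowance is $0.60$. We impose the stricter estimate and obtain

$$c<0.42,\qquad C_9>-0.64.\tag{3.6}$$

The other estimate would give $C_9>-1.15$. Neither limit depends on cancellations in meson mixing.

Finally, sbottom exchange contributes $\lambda_{33}\lambda_{23}^*/2M_S^2$ to the $b\to s\nu_\tau\bar\nu_\tau$ coefficient. For our couplings this is below 1% of the Standard Model value, $1.1\times10^{-8}\text{ GeV}^{-2}$.

### 3.3 $K$ and $D$ mesons

The box in (3.1) also gives left-handed $\Delta F=2$ coefficients

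$$C_K=\frac{(\lambda_{23}\lambda_{13}^*)^2}{128\pi^2m^2},\qquad C_D=\frac{(\tilde\lambda_{23}\tilde\lambda_{13}^*)^2}{128\pi^2m_{\tilde\tau}^2}.\tag{3.7}$$

They cannot both vanish when $\lambda_{23}$ is sizable, since $\tilde\lambda_{13}\simeq\lambda_{13}+0.225\lambda_{23}$. This is an instance of the argument of Ref. [21].

We take the couplings real in the standard CKM phase convention, so that $C_K$ does not contribute to $\epsilon_K$. We require $|C_K|<9.6\times10^{-13}\text{ GeV}^{-2}$ [22]. The measured $\Delta m_D$ corresponds to $|C_D|\simeq1.9\times10^{-13}\text{ GeV}^{-2}$. Its phase is known to about one degree, so we require $|\text{Im}\,C_D|\lesssim4\times10^{-15}\text{ GeV}^{-2}$. These conditions favour $\lambda_{13}\simeq-0.2\lambda_{23}$.

Sbottom exchange also contributes $\lambda_{23}\lambda_{13}^*/2M_S^2$ to $s\to d\nu_\tau\bar\nu_\tau$. For our couplings this is about $2\times10^{-11}\text{ GeV}^{-2}$, against $1\times10^{-10}\text{ GeV}^{-2}$ per neutrino flavour in the Standard Model. The $K^+\to\pi^+\nu\bar\nu$ rate changes by about 10%, which is half the experimental uncertainty [23].

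### 3.4 $Z$ decays

The $Z$ cannot decay to the sleptons. The RPV corrections to $Z\to\tau\tau$ computed in Ref. [4] involve a squark and are negligible for $M_S=10$ TeV. Corrections to the $Zb\bar b$ couplings are at most of order $\sum_j|\lambda_{j3}|^2/16\pi^2\simeq2\times10^{-4}$, below the experimental precision of about $10^{-3}$. The splitting of the doublet gives

$$\Delta\rho\simeq\frac{G_F\,(m_{\tilde\tau}-m)^2}{6\sqrt2\,\pi^2}\simeq7\times10^{-5},$$

which is also too small to matter.

### 3.5 Collider searches

The sleptons are the lightest superpartners, and at 120 GeV they lie above the LEP pair production threshold. The sneutrino decays to $b\bar b$, $b\bar s$ and $b\bar d$. The stau decays almost entirely to $b\bar c$. Searches requiring leptons or missing energy from slepton decays therefore do not apply.

The stau is produced in top decays with width

$$\Gamma(t\to\tilde\tau^+b)=\frac{|\tilde\lambda_{33}|^2m_t}{32\pi}\Big(1-\frac{m_{\tilde\tau}^2}{m_t^2}\Big)^2.\tag{3.8}$$

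ATLAS limits on $\text{Br}(t\to H^+b)\,\text{Br}(H^+\to c\bar b)$ range from 0.15% to 0.42% for masses between 60 and 160 GeV [24]. We impose the smallest of these, using $m_t=172.6$ GeV and the leading-order top width of 1.48 GeV.

The sneutrino is produced with $b$ quarks like a degenerate pair $H,A$ in a two-Higgs-doublet model. The corresponding parameter is $t=\lambda_{33}/y_b$, with $y_b(120\text{ GeV})=0.0161$. The rate for three $b$ jets equals that of such a model with

$$t_{\rm eff}^2=t^2\,\frac{\lambda_{33}^2+\kappa(\lambda_{23}^2+\lambda_{13}^2)}{\lambda_{33}^2+\lambda_{23}^2+\lambda_{13}^2}.\tag{3.9}$$

The factor $\kappa$ accounts for $gs\to b\tilde\nu$. It is roughly half the ratio of the strange and bottom parton densities, so we expect $\kappa\approx1$.

The CMS search at 8 TeV covers our mass and allows $t_{\rm eff}$ up to about 14 [25]. The 13 TeV search begins at 125 GeV and excludes values down to about 8 at 140 GeV [26]. To avoid relying on the end of its mass range, we require $t_{\rm eff}<8$.

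### 3.6 Landau poles

We now show that, at one loop, the couplings remain perturbative up to $M_{\rm Pl}=2.4\times10^{18}$ GeV whenever $\sum_{jk}|\lambda_{jk}|^2\le0.033$ and $\tan\beta=5$.

Below $M_S$ the theory is the Standard Model with one additional scalar doublet. The QCD term dominates the running of $\lambda_{jk}$, so these couplings decrease. At $M_S$, standard one-loop running gives

$$g_3^2=0.91,\qquad g_2^2>0.39,\qquad g_1^2>0.22,\qquad y_t^2<0.64 .$$

Above $M_S$, combine $H_d$ and $L_i$ into a single four-component field. Let $N_u$, $N_d$ and $N_e$ be the sums of squared moduli of the independent couplings of type $H_uQU^c$, $LQD^c$ and $LLE^c$. These include the ordinary Yukawa couplings. At $M_S$,

$$N_u<0.68,\qquad N_d<0.04,\qquad N_e<0.01 .$$

The Yukawa parts of the one-loop anomalous dimensions [27] are positive matrices. In units of $1/16\pi^2$, their operator norms are bounded as follows.

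| $Q$ | $U^c$ | $D^c$ | $H_u$ | $L$ | $E^c$ |
|---|---|---|---|---|---|
| $N_u+N_d$ | $2N_u$ | $2N_d$ | $3N_u$ | $3N_d+N_e$ | $2N_e$ |

Adding the three legs of each coupling, with $\tau=\log(\mu/M_S)$, gives

$$\begin{aligned}
8\pi^2\,dN_u/d\tau&\le N_u\,(6N_u+N_d-G_u),\\
8\pi^2\,dN_d/d\tau&\le N_d\,(6N_d+N_u+N_e-G_d),\\
8\pi^2\,dN_e/d\tau&\le N_e\,(4N_e+6N_d-G_e).
\end{aligned}\tag{3.10}$$

The gauge terms are

$$G_u=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad G_d=\tfrac{16}3g_3^2+3g_2^2+\tfrac7{15}g_1^2,\qquad G_e=3g_2^2+\tfrac95g_1^2 .$$

For $0\le\tau\le33.1$, the couplings $g_1$ and $g_2$ increase but remain finite, and $g_3^2>0.42$. Hence $G_u>3.60$, $G_d>3.51$ and $G_e>1.56$.

As long as $N_u\le1.4$, the last two lines of (3.10) force $N_d$ and $N_e$ to decrease. The first line then gives $8\pi^2\,d(1/N_u)/d\tau\ge3.56/N_u-6$. Integrating,

$$\frac1{N_u}\ge\frac6{3.56}-\Big(\frac6{3.56}-\frac1{0.68}\Big)e^{3.56\tau/8\pi^2}>0.72.\tag{3.11}$$

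So $N_u$ never reaches 1.4, and the argument holds on the whole interval. There is no Landau pole below $M_{\rm Pl}$, and every $\lambda'$ stays below 0.2.

## 4 Results

Consider the point

$$m=120\text{ GeV},\qquad\tan\beta=5,\qquad\lambda'_{333}=0.115,\qquad\lambda'_{323}=0.135,\qquad\lambda'_{313}=-0.027.\tag{4.1}$$

It has $m_{\tilde\tau}=142.7$ GeV and $\sum_j\lambda_{j3}^2=0.0322$. The CKM rotation gives $\tilde\lambda_{13}=0.0042+0.0004i$, $\tilde\lambda_{23}=0.142$ and $\tilde\lambda_{33}=0.109$. Equation (2.4) gives $c=0.399$, and table 2 then yields

$$\boxed{C_9^e=C_9^\mu=-0.61,\qquad C_{10}\simeq0,\qquad C_7=-0.044.}\tag{4.2}$$

This $C_9$ is $1.8\sigma$ and $1.5\sigma$ from the two determinations in (1.1). Without resummation it would be $-0.45$, outside both $2\sigma$ ranges. Table 3 collects the constraints.

**Table 3.** Constraints at the point (4.1). $C_K$ and $C_D$ are in GeV$^{-2}$.

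| Quantity | Value | Requirement |
|---|---|---|
| $C_{B_s}$, box only | 1.15 | 0.899 to 1.252 |
| Shift in $10^4\,\text{Br}(B\to X_s\gamma)$ | 0.32 to 0.56 | $<0.60$ |
| $C_K$ | $7.3\times10^{-13}$ | $<9.6\times10^{-13}$ |
| $\lvert C_D\rvert$ | $1.4\times10^{-14}$ | $<1.9\times10^{-13}$ |
| $\lvert\text{Im}\,C_D\rvert$ | $2.6\times10^{-15}$ | $\lesssim4\times10^{-15}$ |
| $\text{Br}(t\to\tilde\tau^+b)$ | 0.14% | $<0.15\%$ |
| $t_{\rm eff}$ for $\kappa=1$ | 7.1 | $<8$, satisfied for $\kappa<1.4$ |
| Landau pole | none below $M_{\rm Pl}$ | |

The first row uses the same approximation and bound as Ref. [4]. The tighter range $0.90<C_{B_s}<1.04$ adopted in Ref. [10] is met for

$$2.8\times10^{-7}<\lambda'_{332}<6.1\times10^{-7}.$$

The width of this interval is about a quarter of the running (3.4) over one e-fold. In the $B_d$ system, the box alone gives $C_{B_d}=1.10$ and $\phi_{B_d}=-2.5^\circ$. The choice $\lambda'_{331}\simeq-7\times10^{-8}$ removes this contribution.

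The dipole in (4.2) reinforces the shift in $C_9$. At large recoil, the transverse $B\to K^*\ell\ell$ amplitudes depend on $C_9+2m_bm_BC_7/q^2$ and the longitudinal amplitude on $C_9+2m_bC_7/m_B$ [28]. With the running mass $m_b=4.2$ GeV and $q^2=5\text{ GeV}^2$, these combinations shift by $-1.0$ and $-0.68$.

### 4.1 Additional remarks

The point (4.1) does not reach the central value in (1.1). That would require $c=0.61$ and $C_7=-0.068$, in conflict with (3.6). We have not performed a global fit, and (1.1) was obtained with $C_7$ fixed to its Standard Model value. The higher-order uncertainty estimated in section 2 is also larger than the margin by which (4.2) lies inside the flavio range.

Radiative decays are the most immediate test. An older determination that includes exclusive modes gives $C_7>-0.032$ at $2\sigma$ [29], which our leading-logarithmic value violates. It predates the present experimental average and assumes no change in $C_8$. The Standard Model prediction in (3.5) has also been updated recently [19], and we have not included that update. The spread between our two estimates shows that a sharper test needs the next-to-leading-order treatment of $O_P$.

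The model also modifies the gluonic operators. At the point (4.1),

$$(C_3,C_4,C_5,C_6)=(0.006,-0.014,0.004,-0.016),\qquad C_8=0.20 .$$

The penguin shifts are about half the leading-order Standard Model values. The corresponding $b\to d$ coefficients are multiplied by $\lambda_{13}V_{ts}^*/(\lambda_{23}V_{td}^*)\simeq0.95\,e^{-22^\circ i}$, so the effect should largely cancel in ratios of $b\to s$ and $b\to d$ penguin rates. Absolute charmless rates depend on poorly known annihilation amplitudes, and we have not used them as constraints. We have also not recast low-mass dijet or four-jet searches.

Neutrino masses improve but still need attention. Take $A_b-\mu\tan\beta=1$ TeV, as in Ref. [4]. The sbottom loop then gives a mass of order $3\lambda_{33}^2m_b^2(1\text{ TeV})/8\pi^2M_S^2\approx30$ eV, compared with 10 keV there. A cancellation or symmetry of the kind discussed in that paper is still required. We also offer no explanation for the lightness of the slepton doublet.

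## 5 Conclusion

We have shown that large couplings and low Landau poles are not required for an RPV contribution of the size indicated by $b\to s\ell\ell$ data. At leading-logarithmic accuracy, one tau-slepton doublet near 120 GeV gives a purely universal $C_9\simeq-0.6$. This is five times the limit found for TeV sneutrinos [9] and lies within $2\sigma$ of the LHCb determination. The couplings are an order of magnitude smaller than those of Ref. [4], and the range of perturbativity extends from about 70 TeV to the Planck scale.

The scenario lies close to several present limits. It predicts $C_7\simeq0.07\,C_9$, a $c\bar b$ resonance near 143 GeV in about one top decay per thousand, and a neutral resonance near 120 GeV decaying to $b\bar b$ and $b\bar s$. Modest improvements in these measurements would confirm or exclude it.
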